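\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[margin=2.54cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fv}{\mathfrak v}
\newcommand{\MT}{\mathcal M_T}
\newcommand{\cMT}{\overline{\mathcal M}_T}

\title{Morse relations for the prescribed Ricci curvature problem on homogeneous spaces}
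\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $M=G/H$ be a compact homogeneous space with finite fundamental group, and let $T$ be a positive-definite invariant tensor field on $M$. For $T$ in an open dense set, we show that the invariant solutions of $\Ric g=cT$, together with certain chains of solutions on spaces of lower dimension, satisfy the Morse relations of a point. This determines the signed number of solutions, with no assumptions on the isotropy representation or the intermediate subgroups. We also sharpen the known conditions for the scalar curvature to attain its maximum and prove an analogue of B\"ohm's simplicial complex theorem. Applications include necessary and sufficient conditions for solvability on two classes of spaces and the existence of saddle points of arbitrarily high index.
\end{abstract}

\tableofcontents

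\section{Introduction}

Let $T$ be a positive-definite symmetric (0,2)-tensor field on a closed manifold $M$. Following Hamilton~\cite{H84} and DeTurck~\cite{D85}, one poses the prescribed Ricci curvature problem on $M$ as the search for a metric $g$ and a constant $c>0$ such that
\begin{align}\label{PRC}
\Ric g=cT.
\end{align}
We study this equation when $M=G/H$ is a compact homogeneous space and both $g$ and $T$ lie in the set $\mathcal M$ of $G$-invariant metrics. For background, see~\cite{BP,LW}.

Pulemotov~\cite{P16} showed that the solutions are, up to scaling, the critical points of the scalar curvature $S$ on $\MT=\{g\in\mathcal M\,|\,\tr_gT=1\}$. He also showed that $S$ attains its supremum on $\MT$ if $H$ is maximal. Gould and Pulemotov~\cite[Theorem~2.9]{GP} admitted intermediate subgroups $H<K<G$. They obtained a global maximum from a hypothesis on the isotropy representation and a system of inequalities for $T$. These assumptions were relaxed in~\cite{P20}. The most general result on maxima that we know is due to Pulemotov and Ziller~\cite{PZ1}. It holds on every compact homogeneous space and compares the suprema of $S$ on the fibre $K/H$ and the base $G/K$ for one suitable~$K$.

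Much less is known about other critical points. In~\cite{PZ2}, Pulemotov and Ziller classified the divergent Palais--Smale sequences. They found mountain pass solutions on generalised Wallach spaces and on flag manifolds with three or four isotropy summands. They asked whether the graph theorem for Einstein metrics~\cite{BWZ} has an analogue for~\eqref{PRC} on general homogeneous spaces.

Our main result, Theorem~\ref{thm_count}, gives such an analogue for critical points of all indices. A \emph{descending chain} consists of subgroups $H=K_0<\cdots<K_r=G$ and solutions of induced equations on the spaces $K_i/K_{i-1}$ with constants $c_1>\cdots>c_r$. The chains with $r=1$ are the solutions of~\eqref{PRC}. We prove that, for $T$ satisfying an explicit generic condition, the descending chains obey the Morse relations of a point. In particular, their number is odd. The signed number of solutions on $M$ is thus determined by data on spaces of lower dimension.

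Two further results need no genericity. Theorem~\ref{thm_max} contains the results of~\cite{GP,PZ1} on maxima for connected groups and is strictly stronger. The gain comes from a correction to the tensor induced on $G/K$, which appears when the isotropy representation has equivalent summands. Theorem~\ref{thm_complex} derives solutions from the topology of a set of intermediate subalgebras, as B\"ohm~\cite{B04} did for the Einstein equation.

We do not obtain a necessary and sufficient condition on every space. A signed count cannot see pairs of solutions that cancel, such as those described on $G_2/U(2)$ in~\cite{PZ2}. Our conditions do lead to complete answers on the Ledger--Obata spaces with two summands and on the generalised Wallach spaces with inequivalent summands.

The compactification of $\MT$ by inverse metrics, its stratification, and the role of solutions on the fibres come from~\cite{PZ1,PZ2}. Degree theory was applied to~\eqref{PRC} on spheres in~\cite{BPRZ}. Counting critical points at infinity is an idea of Bahri~\cite{Ba}, and our recursion resembles the Harder--Narasimhan recursion of Atiyah and Bott~\cite{AB}. The main new tools are a monotonicity property of $S$ derived from Schur's inequality and a description of $S$ transverse to the strata.

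Section~\ref{sec_main} contains the general theorems and their proofs. Section~\ref{sec_LO} treats the Ledger--Obata spaces. Section~\ref{sec_flag} treats generalised Wallach spaces and full flag manifolds.

\section{The existence of metrics with prescribed Ricci curvature}\label{sec_main}

Throughout, $G$ is a compact connected Lie group, $H$ is a closed connected proper subgroup, and $M=G/H$ has finite fundamental group. By Myers's theorem, \eqref{PRC} has no solutions without the last assumption. Fix an $\Ad(G)$-invariant scalar product $Q$ on $\fg$, write $\ominus$ for the orthogonal complement, and put $\fm=\fg\ominus\fh$. Given a subalgebra $\fk\supset\fh$, we denote the corresponding connected subgroup by $K$ and set
\begin{align*}
\fn=\fk\ominus\fh,\qquad \fl=\fg\ominus\fk.
\end{align*}
We call $\fk$ \emph{intermediate} if $\fn$ and $\fl$ are nonzero. Cohomology has real coefficients, and $\tilde H^{-1}(\emptyset)=\mathbb R$.

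\subsection{Preliminaries}

Let $V$ be the space of symmetric endomorphisms of $\fm$ that commute with $\Ad(H)$. We use $Q$ to regard invariant symmetric tensors as elements of $V$. A metric $g$ will be represented by its inverse $P=g^{-1}$, so that
\begin{align*}
\MT=\{P\in V\,|\,P>0,\ \tr(TP)=1\}.
\end{align*}
This set is convex, and its closure $\cMT$ is compact.

Take a $Q$-orthonormal basis with $Pe_\lambda=y_\lambda e_\lambda$, and put $x_\lambda=1/y_\lambda$. Let $\omega(X,Y,Z)=Q([X,Y],Z)$, and let $\mathcal C_\fh\ge0$ be the Casimir operator of $\fh$ with respect to $Q$. The formulas in~\cite[Corollaries~7.38 and~7.39]{Be} can be written as
\begin{align}
S(P)&=\tr(\mathcal C_\fh P)+\frac1{12}\sum_{\lambda,\mu,\nu}\omega_{\lambda\mu\nu}^2\,\phi(y_\lambda,y_\mu,y_\nu),\label{scal}\\
\Ric(e_\lambda,e_{\lambda'})&=Q(\mathcal C_\fh e_\lambda,e_{\lambda'})+\frac14\sum_{\mu,\nu}\omega_{\lambda\mu\nu}\omega_{\lambda'\mu\nu}\frac{x_\lambda x_{\lambda'}-(x_\mu-x_\nu)^2}{x_\mu x_\nu},\label{ric}
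\end{align}
where
\begin{align*}
\phi(y_1,y_2,y_3)=2(y_1+y_2+y_3)-\frac{y_1y_2}{y_3}-\frac{y_2y_3}{y_1}-\frac{y_3y_1}{y_2}.
\end{align*}
The function $S$ is homogeneous of degree one in $P$, and $dS(E)=\tr(E\Ric)$.

For subalgebras $\fk'\subset\fk$, let $\sigma(\fk,\fk')$ be the value of~\eqref{scal} at $P=I$ with $(\fk,\fk')$ in place of $(\fg,\fh)$. This is the scalar curvature of the normal metric on $K/K'$. It is positive unless $[\fk,\fk]\subset\fk'$. Our assumption on $\pi_1(M)$ gives $\sigma(\fg,\fk)>0$ whenever $\fh\subset\fk\ne\fg$.

Extend $S$ to nonzero positive-semidefinite $P$ as follows. If the range of $P$ is $\fn=\fk\ominus\fh$ for a subalgebra $\fk$, then $S(P)$ is the scalar curvature of the metric $h=(P|_\fn)^{-1}$ on $K/H$. Otherwise, $S(P)=-\infty$. Let $N$ be the identity component of the centraliser of $H$ in $G$. It acts on $V$ and preserves $S$. The \emph{stratum} $\Sigma_\fk$ consists of the $P\ge0$ whose range lies in the $N$-orbit of $\fn$. It is a manifold on which $S$ is smooth.

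\begin{definition}
A point $P\in\cMT$ with range $\fn$ is a \emph{critical point of level $c$} if $S(P)=c>0$ and $P$ is critical for the restriction of $S$ to $\Sigma_\fk\cap\cMT$. It is \emph{non-degenerate} if the Hessian of this restriction is non-degenerate. Its \emph{index} $\ind P$ is the number of positive eigenvalues of the Hessian. We call $P$ a \emph{solution} if $\fk=\fg$ and say that it is \emph{at infinity} otherwise.
\end{definition}

Explicitly, $P$ is critical of level $c$ when
\begin{align}\label{crit}
\Ric h=cT|_\fn,\qquad \tr(T[\ad Z,P])=0\quad\text{for all $Z\in\fl$ with }[Z,\fh]=0.
\end{align}

Our next task is to define the tensor that such a point induces on the base. Let $P$ have range $\fn$ with $\fk$ intermediate. Denote by $\mathcal A^q$ the space of $\Ad(H)$-equivariant alternating $q$-linear maps from $\fn$ to $\fl$. Give it the scalar product $\langle\cdot,\cdot\rangle$ induced by $h$ and $Q|_\fl$. Thus, with $e_i$ an eigenbasis of $P|_\fn$,
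\begin{align*}
\langle\theta,\theta\rangle=\sum y_i|\theta e_i|^2\quad\text{on }\mathcal A^1,\qquad
\langle\Omega,\Omega\rangle=\frac12\sum y_iy_{i'}|\Omega(e_i,e_{i'})|^2\quad\text{on }\mathcal A^2.
\end{align*}
The relative Lie algebra differential is given on $\mathcal A^0$ and $\mathcal A^1$ by
\begin{align*}
\delta Z(X)=[X,Z],\qquad \delta\theta(X,Y)=[X,\theta Y]-[Y,\theta X]-\theta(\pi_\fn[X,Y]),
\end{align*}
where $\pi_\fn$ is the orthogonal projection onto $\fn$. Every $\Ad(K)$-equivariant endomorphism of $\fl$ commutes with $\delta$ and its adjoint $\delta^*$. Put
\begin{align*}
W=\ker\delta^*\subset\mathcal A^1,\qquad \tau=\pi_\fl T|_\fn\in\mathcal A^1.
\end{align*}
The second condition in~\eqref{crit} says that $\tau\in W$.

Suppose $P$ is critical of level $c$. Lemma~\ref{lem_red} below shows that $K$ is closed and that $\delta$ is injective on $W$. Hence there is a unique $\vartheta\in W$ such that
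\begin{align}\label{Omega}
\delta^*\Omega=-2c\tau,\qquad \Omega=\delta\vartheta.
\end{align}
The \emph{reduced tensor} $T_P$ is the invariant symmetric tensor on $G/K$ defined by
\begin{align}\label{TP}
\tr(T_Pp)=\tr(Tp)-\frac1{2c}\langle p\Omega,\Omega\rangle
\end{align}
for all symmetric $\Ad(K)$-equivariant endomorphisms $p$ of $\fl$. By the same lemma, it is positive-definite. If $\fn$ and $\fl$ have no equivalent summands, then $T_P$ is just the $\Ad(K)$-average of $T|_\fl$. We write $\beta(P)$ for the supremum of $S$ on $\mathcal M_{T_P}(G/K)$.

\subsection{The main results}

The following definitions proceed by recursion on $\dim M$.

\begin{definition}
A critical point $P$ at infinity is \emph{resonant} if $(G/K,T_P)$ has a critical point, possibly at infinity, of the same level as $P$. The tensor $T$ is \emph{regular at infinity} if every critical point $P$ at infinity is non-degenerate, is non-resonant, and has regular $T_P$. It is \emph{regular} if, in addition, all solutions are non-degenerate.
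\end{definition}

\begin{definition}
A \emph{descending chain} for $(G/H,T)$ is either a solution, or a critical point $P$ at infinity followed by a descending chain for $(G/K,T_P)$ whose first term has a lower level than $P$. Its \emph{length} is the number of its terms, and its \emph{index} is the sum of their indices.
\end{definition}

For polynomials in $t$, we write $\psi_1\preceq\psi_2$ if $\psi_2-\psi_1$ is the product of $1+t$ and a polynomial with non-negative coefficients.

\begin{theorem}\label{thm_count}
The regular tensors contain an open dense subset of $\mathcal M$. Suppose $T\in\mathcal M$ is regular at infinity. Then the set of solutions is compact, and there are finitely many descending chains of length at least~$2$. Let $m_q$ be the number of these chains with index $q$.
\begin{enumerate}
\item If $T$ is regular and $n_q$ is the number of solutions of index $q$, then
\begin{align}\label{morse}
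1\preceq\sum_q(n_q+m_q)t^q.
\end{align}
In particular, $\sum(-1)^qn_q=1-\sum(-1)^qm_q$.
\item Equation~\eqref{PRC} has a solution unless $1\preceq\sum m_qt^q$. For instance, it has one if $\sum m_q$ is even, if $m_0=0$, or if $m_0>m_1+1$.
\end{enumerate}
\end{theorem}

The last inequality, which forces a graph with $m_0$ vertices and $m_1$ edges to be disconnected, is the counterpart of the graph theorem. The next result holds for all $T$.

\begin{theorem}\label{thm_max}
Given $T\in\mathcal M$, let $\alpha$ be the supremum of $S$ on $\cMT\setminus\MT$. If $\alpha\le0$, or if $\beta(P)>\alpha$ for some critical point $P$ at infinity of level $\alpha$, then $S$ attains its supremum on $\MT$ at a solution of~\eqref{PRC}. If $\alpha>0$ and $\beta(P)<\alpha$ for all such $P$, then $S<\alpha$ outside a compact subset of $\MT$.
\end{theorem}

The second assertion shows that, apart from the case of equality, our condition decides whether $S$ exceeds $\alpha$ near infinity.

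\begin{remark}
The theorem of~\cite{PZ1} assumes $\beta_\fk>\alpha$ for a subalgebra $\fk$ that carries a point $P$ of level $\alpha$. Here $\beta_\fk$ is defined like $\beta(P)$ but without the last term in~\eqref{TP}. Thus $\beta(P)\ge\beta_\fk$, and Section~\ref{sec_LO} shows that the difference matters. The inequality of~\cite[Theorem~2.9]{GP} for a simple chain $\fg\supset\fk^+\supset\fk\supset\fh$ reads
\begin{align*}
\frac{\sigma(\fk^+,\fk)}{\tr T|_{\fk^+\ominus\fk}}>\frac{\sigma(\fk,\fh)}{d\,\lambda_-(T|_\fn)},
\end{align*}
where $d$ is the least dimension of a summand of $\fn$ and $\lambda_-$ is the least eigenvalue. For a critical point $P$ with range $\fn$, the left side is at most $\beta(P)$. The right side is at least $S(P)$, because $\phi\le y_1+y_2+y_3$ and $y_i\le1/(d\,\lambda_-(T|_\fn))$. So~\cite{GP} requires $\beta(P)>S(P)$ at every critical point at infinity.
\end{remark}

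We identify a finite partially ordered set with its order complex.

\begin{theorem}\label{thm_complex}
Suppose there are finitely many intermediate subalgebras. Let $\fv\subset\fm$ be a nonzero $\Ad(H)$-invariant space such that each of them either contains $\fv$ or is orthogonal to it. Let $\mathcal X$ be the set of intermediate subalgebras with $\fk\perp\fv$ and $[\fk,\fk]\not\subset\fh$, ordered by inclusion. Given $T_0\in\mathcal M$, the following hold for $T=T_0+s\pi_\fv$ and all sufficiently large $s$.
\begin{enumerate}
\item If $\tilde H^*(\mathcal X)\ne0$, then~\eqref{PRC} has a solution.
\item If all solutions are non-degenerate, then at least $\dim\tilde H^{q-1}(\mathcal X)$ of them have index $q$.
\end{enumerate}
\end{theorem}

When the isotropy summands are pairwise inequivalent, any one of them may serve as $\fv$.

\subsection{Two preparatory lemmas}

For $c>0$, put
\begin{align*}
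\mathcal U_c=\{P\in\MT\,|\,S(P)>c\},\qquad X_c=\{P\in\cMT\,|\,S(P)\ge c\}.
\end{align*}

\begin{lemma}\label{lem_schur}
Every metric satisfies $\tr\Ric\ge\sigma(\fg,\fh)$. On any set of metrics where $\tr\Ric$ is bounded above, there is a constant $C$ such that
\begin{align}\label{E}
\omega_{\lambda\mu\nu}^2(x_\lambda-x_\mu)^2\le Cx_\mu x_\nu\qquad\text{whenever }x_\lambda\ge x_\mu\ge x_\nu.
\end{align}
The extension of $S$ is upper semicontinuous and semialgebraic, and
\begin{align}\label{shift}
S(P+tI)\ge S(P)+t\sigma(\fg,\fh),\qquad P\ge0,\ t\ge0.
\end{align}
If $c\tr T<\sigma(\fg,\fh)$, then $\mathcal U_c$ and $X_c$ are star-shaped about $I/\tr T$.
\end{lemma}

\begin{proof}
For $x_1\ge x_2\ge x_3>0$ and $y_i=1/x_i$, we have
\begin{align}\label{schur}
\sum_i\frac{\partial\phi}{\partial y_i}=3+\frac{\sum_{\rm cyc}x_1(x_1-x_2)(x_1-x_3)}{x_1x_2x_3}\ge3+\frac{(x_1-x_2)^2}{x_2x_3}.
\end{align}
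Indeed, as in the usual proof of Schur's inequality, the third term of the cyclic sum is non-negative, and the first two add up to $(x_1-x_2)^2(x_1+x_2-x_3)$. Since $\tr\Ric=dS(I)$, this proves the first two assertions, as well as~\eqref{shift} for $P>0$.

Now let $y_i\ge0$ and $t\downarrow0$. Then $\phi(y_1+t,y_2+t,y_3+t)$ tends to $-\infty$ if exactly one $y_i$ vanishes, and to $0$ if at least two vanish. Hence $S(P)$ is the decreasing limit of $S(P+tI)$ for every $P\ge0$. This gives the assertions about the extension. Finally, if $c\tr T<\sigma(\fg,\fh)$, then $S(P)-c\tr(TP)$ is positive at $I$ and increases in the direction of $I$.
\end{proof}

\begin{lemma}\label{lem_red}
Let $P$ be a critical point at infinity. Then $K$ is closed, $\delta$ is injective on $W$, and $T_P$ is positive-definite.
\end{lemma}

\begin{proof}
The metric $h$ has positive Ricci curvature, so $K/H$ and $K$ are compact. The elements of $\mathcal A^q$ are the $K$-equivariant $\fl$-valued $q$-forms on $K/H$. Under this identification, $\delta$ and $\delta^*$ are the exterior derivative and the codifferential. Bochner's formula shows that a coclosed 1-form $\zeta$ satisfies
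\begin{align*}
\int|d\zeta|^2=2\int\big(|\mathrm{Sym}\nabla\zeta|^2+\Ric(\zeta^\sharp,\zeta^\sharp)\big).
\end{align*}
Let $(f_j)$ be an orthonormal basis of $\fl$, and let $\theta^*$ denote the $Q$-adjoint of $\theta$. Applying the formula to the components of $\theta\in W$, we obtain
\begin{align*}
\|\delta\theta\|^2\ge2c\sum_jT(P\theta^*f_j,P\theta^*f_j).
\end{align*}
So $\delta$ is injective on $W$. Next, let $p\ge0$ be nonzero and $\Ad(K)$-equivariant, and take $\theta=p^{1/2}\vartheta$. By~\eqref{Omega}, $\langle p\Omega,\Omega\rangle=-2c\langle\tau,p\vartheta\rangle$. With $v_j=p^{1/2}f_j+P\theta^*f_j$, it follows that
\begin{align*}
\tr(T_Pp)=\tr(Tp)+2\langle\tau,p\vartheta\rangle+\frac1{2c}\|\delta\theta\|^2\ge\sum_jT(v_j,v_j)>0.
\end{align*}
\end{proof}

\subsection{The scalar curvature near infinity}\label{sec_local}

Fix $c>0$ and $P_0\in X_c$, and let $\fn$ be the range of $P_0$. On the cone of metrics, consider the function $F(P)=S(P)-c\tr(TP)$. Define
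\begin{align*}
L_c^q(P_0)=\varinjlim\tilde H^{q-1}(\mathcal O\cap\{F>0\}),
\end{align*}
where $\mathcal O$ runs over the neighbourhoods of $P_0$ in $V$. By homogeneity, one may replace $\{F>0\}$ with $\mathcal U_c$ here. Our aim is to compute these groups.

Assume $\fk\ne\fg$. For $\theta\in W$, extended by zero on $\fl$, put $O_\theta=\exp(\theta-\theta^*)$. Let $z$ range over a complement of $\ker\delta$ in $\mathcal A^0$. Let $A$ and $B$ be symmetric $\Ad(H)$-equivariant endomorphisms of $\fn$ and $\fl$, and write
\begin{align*}
P=\Ad(e^z)\,O_\theta(A\oplus B)O_\theta^{-1}\Ad(e^{-z}).
\end{align*}
At $(z,A,\theta,B)=(0,A_0,0,0)$, where $A_0=P_0|_\fn$, the off-diagonal block of the differential of this map is $(\dot\theta-\delta\dot z)A_0$. Since $\mathcal A^1=W\oplus\delta\mathcal A^0$, we obtain coordinates near $P_0$. Put $u=(z,A)$, $u_0=(0,A_0)$ and $\epsilon=\tr B$. The metrics are given by $B>0$, and the stratum $\Sigma_\fk$ by $\theta=B=0$. Let $f(u)$ be the restriction of $S-c\tr(T\,\cdot)$ to the stratum. Then $df(u_0)=0$ if and only if $P_0$ is critical of level $c$. The symbols $O(\cdot)$ and $o(\cdot)$ refer to the limit $P\to P_0$.

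Let $\omega^\theta=O_\theta^*\omega$. For $X,X'\in\fn$ and $Y\in\fl$,
\begin{align}\label{dtheta}
\omega^\theta(X,X',Y)=Q(\delta\theta(X,X'),Y)+O(|\theta|^2).
\end{align}
Use the indices $i$ and $j$ for eigenbases of $A$ and $B$, respectively. Formula~\eqref{scal} gives $F=F_0-\Pi+\Phi$, where
\begin{align*}
\Pi&=\frac14\sum(\omega^\theta_{ii'j})^2\frac{y_iy_{i'}}{y_j}+\frac14\sum(\omega^\theta_{ijj'})^2y_i\frac{(y_j-y_{j'})^2}{y_jy_{j'}},\\
\Phi&=\frac1{12}\sum(\omega^\theta_{jj'j''})^2\phi(y_j,y_{j'},y_{j''}).
\end{align*}
The remainder $F_0$ contains no negative powers of $B$, so it is smooth near $(u_0,0,0)$. We have $F_0(u,0,0)=f(u)$. Also, $\omega^\theta_{ii'i''}=\omega_{ii'i''}+O(|\theta|^2)$, the operator $\mathcal C_\fh$ commutes with $O_\theta$, and $\tr(\mathcal C_\fh B)+\sum\omega_{ijj'}^2y_j=\tr(\mathcal C_\fk B)$. Therefore,
\begin{align}\label{F0}
F_0=f(u)-2c\langle\tau,\theta\rangle+\tr\big((\mathcal C_\fk-cT)B\big)+o(|\theta|+\epsilon).
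\end{align}
Let $\partial$ denote differentiation along the translation $B\mapsto B+tI$. Since $y_j\le\epsilon$, we have $\partial\Pi\le-\Pi/\epsilon$. Applying~\eqref{schur} to $\Phi$, we find
\begin{align}\label{dF}
\partial F\ge\frac\Pi\epsilon+\sigma(\fg,\fk)-c\tr T|_\fl+o(1).
\end{align}
This suggests calling a critical point at infinity \emph{negligible} if $c\tr T|_\fl<\sigma(\fg,\fk)$, an inequality that already appears in~\cite{P20}. Solutions are never called negligible.

\begin{lemma}\label{lem_zero}
Unless $P_0$ is a non-negligible critical point of level $c$, the groups $L_c^*(P_0)$ vanish, and $|\Ric-cT|$ is bounded away from zero on the metrics near $P_0$.
\end{lemma}

\begin{proof}
If $P_0$ is a metric, then $dF\ne0$ at $P_0$, and the claim is clear. Otherwise, consider a vector field $Y=(E,0,\zeta I)$ that is constant in the coordinates $(u,\theta,B)$. If $P_0$ is a negligible critical point of level $c$, take $E=0$ and $\zeta=1$. If $df(u_0)\ne0$, take $E$ with $df(E)=1$ at $u_0$ and a small $\zeta>0$. The function $\Phi$ does not depend on $u$, and the derivative of $\Pi$ along $E$ is $O(\Pi)$. In both cases, \eqref{dF} shows that $dF(Y)\ge\gamma>0$ on the metrics near $P_0$. This proves the second assertion.

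The flow of $Y$ moves $P_0$ to metrics with $F>0$, since $F$ tends to $f(u_0)\ge0$ at the start of this trajectory. Given $\mathcal O$, fix such a metric $P_1$ close to $P_0$ and a ball around $P_1$ inside $\mathcal O\cap\{F>0\}$. If $\mathcal O'$ is small enough, the flow carries the non-empty set $\mathcal O'\cap\{F>0\}$ into this ball within $\mathcal O\cap\{F>0\}$. Hence the direct limit vanishes.
\end{proof}

From now until the end of Subsection~\ref{sec_key}, $P_0$ is a critical point at infinity of level $c$. For a metric $p$ on $G/K$, put $F'(p)=S(p)-c\tr(T_{P_0}p)$. We will compare the sets
\begin{align*}
\mathcal F_\eta=\{P\,|\,F(P)>\eta\epsilon\},\qquad \mathcal N_\eta=\{(u,p)\,|\,f(u)+F'(p)>\eta\tr p\},
\end{align*}
regarded as germs at $P_0$ and $(u_0,0)$. Maps and homotopies of germs are required to be continuous and to tend uniformly to the base point as their argument does.

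Let $p$ be the $\Ad(K)$-average of $B$, and put $\xi=B-p$. Suppose that $B/\epsilon$ stays in a compact set of positive-definite operators, $\theta=O(\epsilon)$ and $\xi=O(\epsilon^{3/2})$. Then $\tr(\mathcal C_\fk B)+\Phi=S(p)+o(\epsilon)$, and~\eqref{dtheta} gives
\begin{align*}
\Pi=\frac12\langle p^{-1}\delta\theta,\delta\theta\rangle+q_p(\xi)+o(\epsilon),\qquad q_p(\xi)=\frac14\sum y_i\big|p^{-1/2}[\ad e_i,\xi]p^{-1/2}\big|^2,
\end{align*}
with $e_i$ and $y_i$ taken at $A_0$. Since $-2c\langle\tau,\theta\rangle=\langle\Omega,\delta\theta\rangle$, completing the square in~\eqref{F0} yields
\begin{align}\label{normal}
F=f(u)+F'(p)-\frac12\big\|p^{-1/2}\delta(\theta-p\vartheta)\big\|^2-q_p(\xi)+o(\epsilon).
\end{align}
The next lemma removes the restrictions under which this expansion holds.

\begin{lemma}\label{lem_deform}
There is a constant $C$ with the following property. For each $\kappa\in(0,1)$, there are maps of germs
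\begin{align*}
\Psi:\mathcal F_\eta\to\mathcal N_{\eta-C\kappa},\qquad \iota:\mathcal N_\eta\to\mathcal F_{\eta-C\kappa},\qquad |\eta|\le1,
\end{align*}
independent of $\eta$, such that $\iota\Psi:\mathcal F_\eta\to\mathcal F_{\eta-2C\kappa}$ and $\Psi\iota:\mathcal N_\eta\to\mathcal N_{\eta-2C\kappa}$ are homotopic to the inclusions.
\end{lemma}

\begin{proof}
Using~\eqref{dF}, choose $\Lambda>\|\Omega\|^2$ so large that $\partial(F-\eta\epsilon)>0$ whenever $\Pi\ge\Lambda\epsilon$ and $|\eta|\le1$. We deform a metric near $P_0$ in three steps, keeping $u$ fixed.

First, replace $B$ with $B+tI$, where $t\ge0$ is the least number for which $\Pi\le\Lambda\epsilon$. The function $\Pi-\Lambda\epsilon$ strictly decreases along the translation, so $t$ is continuous. Moreover, $t\to0$ as $P\to P_0$, because $\Pi(u_0,0,tI)=0$ for $t>0$. This step does not decrease $F-\eta\epsilon$.

Second, translate $B$ by $\kappa\epsilon I$. By~\eqref{dF}, this lowers $F-\eta\epsilon$ by at most a fixed multiple of $\kappa\epsilon$. Now $B/\epsilon$ lies in a compact set of positive-definite operators that depends only on $\kappa$, and still $\Pi\le\Lambda\epsilon$. The first sum in $\Pi$, formula~\eqref{dtheta} and the injectivity of $\delta$ on $W$ give $\theta=O(\epsilon)$. The second sum then gives $[\ad e_i,\xi]=O(\epsilon^{3/2})$. As $\xi$ commutes with $\Ad(H)$ and has zero $\Ad(K)$-average, $\xi=O(\epsilon^{3/2})$.

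Third, move $(\theta,\xi)$ to $(p\vartheta,0)$ along a straight line. This preserves $p$ and $\epsilon$. By~\eqref{normal}, it lowers $F$ by at most $o(\epsilon)$.

Let $\Psi(P)$ be the resulting pair $(u,p)$. Put
\begin{align*}
\iota_0(u,p)=(u,p\vartheta,p),\qquad r_s(u,p)=(u,p+s(\tr p)I),\qquad \iota=\iota_0r_\kappa.
\end{align*}
By~\eqref{shift} for $G/K$, the map $r_s$ lowers $f+F'-\eta\tr p$ by at most a fixed multiple of $s\tr p$. None of our operations decreases $\epsilon$ or $\tr p$. Thus~\eqref{normal} shows that $\Psi$ and $\iota$ have the stated ranges. The three steps, followed by $\iota_0r_s\Psi$ with $0\le s\le\kappa$, join the inclusion to $\iota\Psi$. On the image of $\iota$, we have $\Pi=\frac12\langle p\Omega,\Omega\rangle+o(\epsilon)\le\Lambda\epsilon$, so the first step does nothing there. Hence $\Psi\iota=r_\kappa^2$, which is joined to the inclusion by $r_s^2$.
\end{proof}

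\subsection{The key estimate}\label{sec_key}

To absorb the loss $C\kappa$ in Lemma~\ref{lem_deform}, we need to control the derivative of $F$. Put $J=P(P+\epsilon I)^{-1}$.

\begin{lemma}\label{lem_key}
Suppose there is a sequence of metrics $P\to P_0$ along which $\tr\Ric$ is bounded above and $(\Ric-cT)J\to0$. Then $P_0$ is resonant.
\end{lemma}

\begin{proof}
Conjugation by $\Ad(e^{-z})$ preserves the hypotheses, so we may assume $z=0$. Pass to a subsequence along which the eigenbases of $P$ converge and $B/\epsilon\to p$. We distinguish three types of indices. We write $i$ if $y_i$ has a positive limit, $j$ if $y_j/\epsilon$ has a positive limit, and $k$ if $y_k/\epsilon\to0$. The limits of the $e_i$ span $\fn$, and those of the $e_j$ span the range $\fl_1\ne0$ of $p$. By hypothesis, $(\Ric-cT)e_j\to0$.

\emph{Step 1: a priori bounds.} For $\lambda,\mu$ of the first two types, \eqref{E} gives
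\begin{align}\label{bounds}
\omega_{ii'j}&=O(\epsilon),&\omega_{ijj'}(x_j-x_{j'})&=O(\epsilon^{-1/2}),\notag\\
\omega_{\lambda\mu k}&=O\big(\sqrt{x_\lambda x_\mu}/x_k\big),&\omega_{\lambda kk'}^2\frac{(x_k-x_{k'})^2}{x_kx_{k'}}&=O(x_\lambda/x_k).
\end{align}
In particular, $\omega_{ii'k}=o(\epsilon)$, $\omega_{ijk}=o(\epsilon^{1/2})$ and $\omega_{jj'k}=o(1)$. In the limit, $p$ commutes with $\Ad(K)$, and $\fk\oplus\fl_1$ is a subalgebra. Let $p^+$ be the inverse of $p|_{\fl_1}$, extended by zero. The second line of~\eqref{bounds} also shows that, for $\lambda,\lambda'$ of the first two types, all terms of~\eqref{ric} involving an index $k$ tend to zero.

By~\eqref{dtheta}, $\theta=O(\epsilon)$. We may assume $\theta/\epsilon\to\theta'\in W$. Then $\delta\theta'$ takes values in $\fl_1$, and $\Omega'=p^+\delta\theta'=\delta(p^+\theta')$ has the components $\Omega'_{ii'j}=\lim x_j\omega_{ii'j}$.

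\emph{Step 2: the mixed components of $\Ric$.} Take $(\lambda,\lambda')=(i,j)$ in~\eqref{ric}. The Casimir term vanishes, since $\mathcal C_\fh$ commutes with $P$. The terms with $(\mu,\nu)=(j',j'')$ tend to zero by~\eqref{bounds}. In the limit, we obtain
\begin{align*}
cT(e_i,e_j)=\frac14\sum x_iy_{i'}y_{i''}\omega_{ii'i''}\Omega'_{i'i''j}-\frac12\sum y_{i'}\omega_{ji'j'}\Omega'_{ii'j'}=-\frac12Q\big((\delta^*\Omega')e_i,e_j\big).
\end{align*}
Thus $\Omega'$ and $\pi_{\fl_1}\Omega$ are exact and have the same image under $\delta^*$, so they coincide. Consequently, $\delta\theta'=p\Omega$ and $\theta'=p\vartheta$.

\emph{Step 3: the components on $\fl_1$.} Let $\pi$ be the projection onto the span of the $e_j$. Consider the following operators on this span:
\begin{align*}
\rho_i=\pi\ad(e_i)\pi,\qquad \Gamma=\epsilon\,\pi P^{-1}\pi,\qquad D_i=\epsilon^{-1/2}[\Gamma,\rho_i].
\end{align*}
We have $\Gamma\to p^+$ and, by~\eqref{bounds}, $D_i=O(1)$. Let $\Ric_p$ be the Ricci tensor of the metric with inverse $p$ on the fibre associated with the pair $\fk\subset\fk\oplus\fl_1$. Formula~\eqref{ric} gives
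\begin{align}\label{base}
\Ric(e_j,e_{j'})=\Ric_p(e_j,e_{j'})+\frac14\sum y_iy_{i'}\Omega_{ii'j}\Omega_{ii'j'}+\mathcal B_{jj'}+o(1),
\end{align}
where
\begin{align*}
\mathcal B_{jj'}=\frac12\sum_{i,j''}y_i\,\omega_{jij''}\omega_{j'ij''}\frac{x_jx_{j'}-x_{j''}^2}{x_{j''}}.
\end{align*}
Here, the rest of the terms with $\{\mu,\nu\}=\{i,j''\}$ converge to $\sum\omega_{jij''}\omega_{j'ij''}$, which turns $\mathcal C_\fh$ into $\mathcal C_\fk$. In operator form, $\mathcal B=\frac12\sum y_i(\epsilon^{-1/2}[\rho_i,D_i]+D_i\Gamma^{-1}D_i)$. Hence
\begin{align}\label{bad}
\tr(\mathcal BE)=\frac12\sum y_i\Big(\epsilon^{-1/2}\tr(D_i[E,\rho_i])+\tr(D_i\Gamma^{-1}D_iE)\Big).
\end{align}

Let $E_0$ be a symmetric $\Ad(K)$-equivariant endomorphism of $\fl_1$, extended by zero to $\fg$. As $e_i$ lies within $O(\epsilon)$ of $\fn$, we have $[E_0,\ad e_i]=O(\epsilon)$. By Step~1, $[\pi,\ad e_i]=o(\epsilon^{1/2})$. Therefore, $[\pi E_0\pi,\rho_i]=o(\epsilon^{1/2})$.

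Apply~\eqref{bad} with $E=\Gamma-\pi p^+\pi$, which tends to zero. The left side tends to zero because $\mathcal B$ is bounded by~\eqref{base}. The right side is $\frac12\sum y_i|D_i|^2+o(1)$. So $D_i\to0$. Applying~\eqref{bad} again, we find $\tr(\mathcal B\pi E_0\pi)\to0$ for every $E_0$. Now~\eqref{base} gives
\begin{align*}
c\tr(TE_0)=\tr(\Ric_pE_0)+\frac12\langle E_0\Omega,\Omega\rangle,
\end{align*}
which means $\Ric_p=cT_{P_0}|_{\fl_1}$.

\emph{Step 4: the action of the centraliser.} Let $Z\in\fl$ commute with $\fk$. Since $\ad Z$ vanishes on $\fn$ and $\theta=O(\epsilon)$, we have $\ad Z\,(P+\epsilon I)=O(\epsilon)$. The hypothesis gives $\tr((\Ric-cT)\ad Z\,P)=o(\epsilon)$. The $N$-invariance of $S$ gives $\tr(\Ric\ad Z\,P)=0$. Moreover, $\ad Z\,P/\epsilon$ tends to $\ad Z\,(p\vartheta A_0+p)$. Hence
\begin{align*}
0=\tr(T\ad Z\,p)+\langle\tau,\ad Z\,p\vartheta\rangle=\frac12\tr\big(T_{P_0}[\ad Z,p]\big),
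\end{align*}
where the last equality uses~\eqref{Omega} and~\eqref{TP}. Both conditions~\eqref{crit} thus hold on $G/K$, and a multiple of $p$ is a critical point of level $c$.
\end{proof}

\begin{corollary}\label{cor_flow}
If $P_0$ is non-resonant, then the inclusion $\mathcal F_\eta\subset\mathcal F_0$ is a homotopy equivalence of germs for all small $\eta>0$.
\end{corollary}

\begin{proof}
Put $R=\Ric-cT$. By Lemma~\ref{lem_key}, every metric near $P_0$ has $\tr R\ge1$ or $|RJ|\ge\gamma_0$ for some fixed $\gamma_0>0$. Consider the locally Lipschitz vector field
\begin{align*}
Y=\epsilon(\zeta I+EJ+JE^*),\qquad \zeta=\max\{0,\min\{1,\tr R\}\},\qquad E=\frac{RJ}{1+|RJ|}.
\end{align*}
It satisfies $dF(Y)\ge\gamma\epsilon$ for some $\gamma>0$. Also, $Y=O(\epsilon)$ and $d\epsilon(Y)=O(\epsilon)$. Along its flow, the least eigenvalue $y$ of $P$ obeys $\dot y\ge-2y$. Therefore, near $P_0$, the flow exists for unit time, moves points by $O(\epsilon)$, and changes $\epsilon$ by a bounded factor. For small $\eta$, it preserves $\mathcal F_0$ and $\mathcal F_\eta$, and its time-one map sends the former into the latter.
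\end{proof}

\begin{corollary}\label{cor_compact}
If no critical point at infinity is resonant, then the set of solutions in $\MT$ is compact.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem_schur}, the levels of solutions lie between $\sigma(\fg,\fh)/\tr T$ and the maximum of $S$ on $\cMT$. So any sequence of solutions has a subsequence converging to some $P_0\in X_c$, with levels converging to $c>0$. If $P_0$ were singular, it would be critical of level $c$ by Lemma~\ref{lem_zero} and resonant by Lemma~\ref{lem_key}.
\end{proof}

\subsection{The Morse relations}

We use two standard facts about semialgebraic sets~\cite[Theorems~9.2.1 and~9.3.2]{BCR}. Finitely many compact semialgebraic sets can be triangulated simultaneously. By Hardt's theorem, a continuous semialgebraic function is a trivial fibration over each interval that avoids a certain finite set of \emph{exceptional values}. We also use the continuity of cohomology~\cite[Section~6.6]{Sp}: if a compact polyhedron is a decreasing intersection of compact polyhedra, its cohomology is the direct limit of theirs.

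For $b\in(0,\infty]$, define
\begin{align*}
\mathcal P_b(G/H,T)=\sum_q\dim H^q(\MT,\mathcal U_b)\,t^q=\sum_q\dim\tilde H^{q-1}(\mathcal U_b)\,t^q.
\end{align*}
Note that $\mathcal P_\infty=1$. Assign to a critical point $P$ of level $c$ the weight $\mathcal P(P)=1$ if it is a solution and $\mathcal P(P)=\mathcal P_c(G/K,T_P)$ if it is at infinity. Negligible points have weight zero, by Lemma~\ref{lem_schur} and the inequality $\tr T_P\le\tr T|_\fl$.

\begin{lemma}\label{lem_local}
Let $P_0$ be a non-degenerate critical point of level $c$, non-resonant if it is at infinity. Then $\sum_m\dim L^m_c(P_0)\,t^m=t^{\ind P_0}\mathcal P(P_0)$.
\end{lemma}

\begin{proof}
For solutions, this follows from the Morse lemma. Let $P_0$ be at infinity, and put $q=\ind P_0$. The Morse lemma gives coordinates on the stratum in which $f=|v|^2-|w|^2$ with $v\in\mathbb R^q$. There is one more coordinate, accounting for scale.

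Intersect $\mathcal N_\eta$ with a small product neighbourhood, and retract $w$ and the scale to their central values. The result is the union of two open sets, given by $v\ne0$ and by $F'(p)>\eta\tr p$. In the first, the admissible values of $\tr p$ for fixed $v$ and $p/\tr p$ form a non-empty interval starting at zero. So this set is homotopy equivalent to the sphere $S^{q-1}$. The second set is homotopy equivalent to
\begin{align*}
\mathcal U'_\eta=\{p\,|\,\tr p=1,\ F'(p)>\eta\},
\end{align*}
and the intersection of the two to $S^{q-1}\times\mathcal U'_\eta$. Thus the union has the homotopy type of the join $S^{q-1}*\mathcal U'_\eta$, compatibly with inclusions. By Hardt's theorem, $\mathcal U'_\eta\subset\mathcal U'_0$ is a homotopy equivalence for small $\eta>0$.

Together with Corollary~\ref{cor_flow}, this gives $\eta>0$ such that the inclusions among the germs $\mathcal F_{\eta'}$, and among the germs $\mathcal N_{\eta'}$, induce isomorphisms in cohomology for $0\le\eta'\le3\eta$. Lemma~\ref{lem_deform} with $C\kappa\le\eta$ provides maps
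\begin{align*}
\mathcal F_{3\eta}\xrightarrow{\ \Psi\ }\mathcal N_{2\eta}\xrightarrow{\ \iota\ }\mathcal F_\eta\xrightarrow{\ \Psi\ }\mathcal N_0.
\end{align*}
Both compositions of two consecutive maps induce isomorphisms, and hence so does $\iota$. We conclude that $L^m_c(P_0)\cong\tilde H^{m-1-q}(\mathcal U'_0)$. Finally, $\mathcal U'_0$ is homeomorphic to the set $\mathcal U_c$ for $(G/K,T_{P_0})$.
\end{proof}

Let $\fk$ be the subalgebra of a critical point at infinity. Formula~\eqref{dtheta} and the injectivity of $\delta$ on $W$ show that every nearby intermediate subalgebra of the same dimension is $N$-conjugate to $\fk$. This has two consequences. First, a non-degenerate critical point is isolated among the critical points of the same rank. As discrete semialgebraic sets are finite, there are finitely many non-degenerate critical points. Second, the orbit of $\fk$ is a connected component of a semialgebraic set of subalgebras. So only finitely many strata carry critical points as $T$ varies.

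\begin{proposition}\label{prop_morse}
Let $b\in(0,\infty]$. Suppose every non-negligible critical point of level at most $b$ is non-degenerate and, if it is at infinity, non-resonant. Then
\begin{align*}
\mathcal P_b(G/H,T)\preceq\sum_Pt^{\ind P}\mathcal P(P),
\end{align*}
where the sum is taken over these points.
\end{proposition}

\begin{proof}
Fix a finite $c\in(0,b]$. For $0<a<a'$ and small $s>0$, the map $P\mapsto(P+sI)/(1+s\tr T)$ sends $X_{a'}$ into $\mathcal U_a$ by~\eqref{shift}. Its compositions with the inclusions $\mathcal U_a\subset X_a$ and $\mathcal U_{a'}\subset X_{a'}$ are homotopic to inclusions. So the direct systems $H^*(X_a)$ and $H^*(\mathcal U_a)$ have the same limit as $a\uparrow c$. The limit of the first is $H^*(X_c)$, and the second is eventually constant by Hardt's theorem. Hence
\begin{align}\label{XU}
H^*(\mathcal U_a)\cong H^*(X_c)\qquad\text{for $a<c$ close to $c$},
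\end{align}
compatibly with restriction to $\mathcal U_c$. In particular, $H^*(\mathcal U_a,\mathcal U_c)\cong H^*(X_c,\mathcal U_c)$.

The set $Z=X_c\setminus\mathcal U_c$ is closed in $X_c$. There is a spectral sequence $H^m(X_c;\mathcal H^q_Z)\Rightarrow H^{m+q}(X_c,\mathcal U_c)$; see~\cite[Proposition~1.4]{Ha}. The stalk of the sheaf $\mathcal H^q_Z$ at $P$ is $\varinjlim H^q(\mathcal O\cap X_c,\mathcal O\cap\mathcal U_c)$. This equals $L^q_c(P)$ because $X_c$ is locally contractible. By Lemma~\ref{lem_zero}, the stalks vanish off a finite set, so
\begin{align*}
H^*(\mathcal U_a,\mathcal U_c)\cong\bigoplus_PL^*_c(P),
\end{align*}
with $P$ running over the non-negligible critical points of level $c$.

Now choose $a_0>0$ below $b$, below $\sigma(\fg,\fh)/\tr T$, and below the levels of all the points in the statement. Then $\mathcal U_{a_0}$ is contractible. Filter the pair $(\mathcal U_{a_0},\mathcal U_b)$ by the sets $\mathcal U_c$, where $c$ runs over these levels and the exceptional values of $S|_{\MT}$ in $(a_0,b]$. The homotopy type does not change between consecutive values. The exact sequences of triples and Lemma~\ref{lem_local} give the result.
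\end{proof}

\subsection{The completion of the proofs}

\begin{proof}[Proof of Theorem~\ref{thm_count}]
Let $T$ be regular at infinity. The compactness of the set of solutions is Corollary~\ref{cor_compact}. The finiteness of the set of longer chains follows by induction on $\dim M$. For regular $T$, we claim that
\begin{align*}
\mathcal P_b(G/H,T)\preceq\sum t^{\ind},
\end{align*}
with the sum taken over the descending chains whose first term has level at most $b$. To see this, apply Proposition~\ref{prop_morse}, adding the negligible points, which have weight zero. For each point $P$ at infinity of level $c$, apply the claim inductively to $\mathcal P_c(G/K,T_P)$. By non-resonance, the chains on $G/K$ that arise start at levels strictly below $c$. This proves the claim, and $b=\infty$ gives~\eqref{morse}. If there are no solutions, then $T$ is regular, and assertion~2 follows.

It remains to prove genericity. The set of non-regular tensors is semialgebraic, so it suffices to show that it has measure zero. We again use induction on $\dim M$. Let $\Sigma$ be one of the finitely many strata that can carry critical points. Let $\mathcal I$ consist of the pairs $(P,R)\in\Sigma\times\mathcal M$ such that $\tr P=1$ and $P$ is critical for $S-\tr(R\,\cdot)$ on $\Sigma$. This is an open subset of an affine bundle and has dimension $\dim V-1$. It follows that the tensors possessing a critical point of level $1$ form a null set. Consider the map
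\begin{align*}
\Xi:\mathcal I\times(0,\infty)\to\mathcal M,\qquad \Xi(P,R,c)=R/c.
\end{align*}
The points of $\Xi^{-1}(T)$ correspond to the critical points for $T$ in $\Sigma$, and the singular points of $\Xi$ correspond to the degenerate ones. By Sard's theorem, for almost every $T$, all critical points are non-degenerate.

Let $\Sigma$ be at infinity. The tensors on $G/K$ that are non-regular or have a critical point of level $1$ form a null set. Fix $P$. Adding a small $\Ad(K)$-invariant form on $\fl$ to $R$ keeps $(P,R)$ in $\mathcal I$ and adds the same form to the reduced tensor $R_P$. By Fubini's theorem, the pairs for which $R_P$ lies in that null set form a null set in $\mathcal I$. The map $\Xi$ takes null sets to null sets, and $R_P=cT_P$ for $T=R/c$. Thus almost every $T$ is regular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_max}]
By Lemma~\ref{lem_schur}, $S$ attains a positive maximum on $\cMT$. It is attained in $\MT$ as soon as it exceeds $\alpha$. This settles the case $\alpha\le0$.

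Let $\alpha>0$. Every $P_0\in\cMT\setminus\MT$ with $S(P_0)=\alpha$ is a critical point. Use the notation of Subsection~\ref{sec_local} with $c=\alpha$, so that $f\le0$ and $f(u_0)=0$. If $\beta(P_0)>\alpha$, choose a metric $p$ on $G/K$ with $F'(p)>0$. By~\eqref{normal},
\begin{align*}
F(u_0,sp\vartheta,sp)=sF'(p)+o(s)>0
\end{align*}
for small $s>0$, and so the maximum exceeds $\alpha$.

If $\beta(P_0)<\alpha$, then $\mathcal N_{-2\eta}$ is empty for some $\eta\in(0,1)$. By Lemma~\ref{lem_deform}, the germ $\mathcal F_{-\eta}$ is empty too. Hence $S<\alpha$ on $\MT$ near $P_0$. Near the remaining points of the compact set $\cMT\setminus\MT$, the same follows from semicontinuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_complex}]
Choose $a>0$ so small that $a\tr T_0|_\fn<\sigma(\fk,\fh)$ for all $\fk\in\mathcal X$ and $a\tr T_0|_\fl<\sigma(\fg,\fk)$ for all intermediate $\fk$. Consider a critical point at infinity for $T$ of level $c\le a$. If $\fk\perp\fv$, then $\fk\in\mathcal X$ because $c>0$. Lemma~\ref{lem_schur} for $K/H$ then gives $c\tr T_0|_\fn\ge\sigma(\fk,\fh)$, a contradiction. So $\fk\supset\fv$ and $T|_\fl=T_0|_\fl$. Thus the point is negligible, whatever the value of $s\ge0$.

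The set $X_a$ for $T$ is radially homeomorphic to
\begin{align*}
Y_s=\{P\in\overline{\mathcal M}_{T_0}\,|\,S(P)\ge a+as\tr(\pi_\fv P)\}.
\end{align*}
These compact sets decrease to $Y=\bigcup_{\fk\in\mathcal X}Y^\fk$, where $Y^\fk$ consists of the $P\in\overline{\mathcal M}_{T_0}$ with range inside $\fn$ and $S(P)\ge a$. Each $Y^\fk$ is star-shaped by Lemma~\ref{lem_schur} for $K/H$. The intersection $Y^\fk\cap Y^{\fk'}$ equals $Y^{\fk\cap\fk'}$ if $\fk\cap\fk'\in\mathcal X$ and is empty otherwise. The cones $\{\fk'\in\mathcal X\,|\,\fk'\subset\fk\}$ cover $\mathcal X$ and intersect in the same pattern. The nerve theorem~\cite[Theorem~10.6]{Bj} identifies a complex, up to homotopy, with the nerve of a finite cover by subcomplexes whose non-empty intersections are contractible. So $Y\simeq\mathcal X$.

By continuity, $\dim\tilde H^q(Y_s)\ge\dim\tilde H^q(\mathcal X)$ for all $q$ once $s$ is large. Formula~\eqref{XU}, whose proof used no assumption on critical points, gives $H^*(Y_s)\cong H^*(\mathcal U_b)$ for $b<a$ close to $a$. Proposition~\ref{prop_morse} now yields assertion~2, which implies assertion~1.
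\end{proof}

\section{A case of two equivalent irreducible summands}\label{sec_LO}

Let $L$ be a compact connected simple Lie group of dimension $d$ with Lie algebra $\mathfrak f$. Consider the Ledger--Obata space $M=L^3/\mathrm{diag}\,L$, which also serves as an example in~\cite{PZ1}. Let $-Q$ be the Killing form. Then $\fm=\mathfrak f\otimes\mathbb R^2$, where $\mathbb R^2\subset\mathbb R^3$ is the plane of vectors with zero sum. We identify $V$ with the symmetric $2\times2$ matrices. Let $v_1=(2,-1,-1)/\sqrt6$, and let $v_2,v_3$ be its cyclic permutations. A tensor $T$ is determined by the numbers $z_i=T(v_i,v_i)$, and Heron's formula gives
\begin{align*}
3\det T=2(z_1z_2+z_2z_3+z_3z_1)-z_1^2-z_2^2-z_3^2.
\end{align*}

\begin{proposition}
Given $T\in\mathcal M$, equation~\eqref{PRC} has a solution if and only if either $4z_i^2>3\det T$ for $i=1,2,3$, or $(z_1,z_2,z_3)$ is proportional to a permutation of $(2,1,1)$. In the first case, $S$ has a global maximum on $\MT$.
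\end{proposition}

\begin{proof}
The intermediate subalgebras are $\fk_i=\fh\oplus(\mathfrak f\otimes v_i)$. Their fibres and bases are isotropy irreducible, with Ricci tensors $\frac38Q$ and $\frac12Q$, respectively. So $\fk_i$ carries one critical point $P_i$, of level $c=3/(8z_i)$. The space $\mathcal A^1$ is one-dimensional, and $\delta^*\delta$ acts on it as $\frac34y$, where $P_i|_\fn=yI$. If $v_i^\perp$ is a unit vector orthogonal to $v_i$, then~\eqref{TP} gives
\begin{align*}
T_{P_i}=\Big(T(v_i^\perp,v_i^\perp)-\frac83c\,T(v_i,v_i^\perp)^2\Big)Q=\frac{\det T}{z_i}Q.
\end{align*}
Thus $\beta(P_i)>c$ if and only if $4z_i^2>3\det T$. Theorem~\ref{thm_max} yields the maximum in the first case.

Conversely, let the metric $P$ have eigenvalues $y_1,y_2$, with the first eigenvector at angle $\varphi$ to $v_1$. Write $P=\sum a_iv_i\otimes v_i$, and let $s_1,s_2,s_3$ be the elementary symmetric functions of the $a_i$. Then $y_1+y_2=s_1$, $y_1y_2=\frac34s_2$ and $(y_1-y_2)^3\cos6\varphi=s_1^3-\frac92s_1s_2+\frac{27}2s_3$. Formula~\eqref{scal} becomes
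\begin{align*}
\frac Sd=\frac{y_1+y_2}2-\frac{(y_1+y_2)^3-(y_1-y_2)^3\cos6\varphi}{48y_1y_2}=\frac38\Big(s_1+\frac{s_3}{s_2}\Big).
\end{align*}
Differentiating in $a_i$, we see that $T=\Ric P$ has $z_i=\frac38(1+l_i^2)$, where $l_i=a_ja_k/s_2$ and $\{i,j,k\}=\{1,2,3\}$. Since $l_1+l_2+l_3=1$, a computation gives
\begin{align*}
4z_i^2-3\det T=\frac9{16}\big(l_i^4+2l_i^2+2l_1l_2l_3\big),\qquad l_1l_2l_3=\frac{s_3^2}{s_2^3}\ge0.
\end{align*}
All three expressions are positive unless some $a_j$ vanishes. In that case, $(z_1,z_2,z_3)$ is a permutation of $\frac38(2,1,1)$. These tensors do occur, as $(a_1,a_2,a_3)=(0,1,1)$ and its permutations show.
\end{proof}

On this space, the condition $\beta_\fk>\alpha$ of~\cite{PZ1} reads $7\min z_i>2(z_1+z_2+z_3)$. It fails, for example, for $(z_1,z_2,z_3)=(3,1,1)$, where Theorem~\ref{thm_max} gives a maximum. Theorem~\ref{thm_max} detects every solvable $T$ outside three rays.

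\section{Generalised Wallach spaces and flag manifolds}\label{sec_flag}

Suppose $G$ is semisimple, $-Q$ is the Killing form, and $\fm=\fm_1\oplus\fm_2\oplus\fm_3$ with pairwise inequivalent irreducible summands of dimensions $d_i$. Assume $[\fm_i,\fm_i]\subset\fh$ for each $i$. Let $[123]$ be the sum of $\omega_{\lambda\mu\nu}^2$ over orthonormal bases of $\fm_1$, $\fm_2$ and $\fm_3$, and assume $[123]>0$. Put $a_i=[123]/d_i\in(0,\frac12]$. For $T=\sum z_i\pi_{\fm_i}$, define
\begin{align*}
w_i=(d_j+d_k)z_i-(1-2a_i)(d_jz_j+d_kz_k),\qquad\{i,j,k\}=\{1,2,3\}.
\end{align*}

\begin{proposition}\label{prop_wallach}
Given $T\in\mathcal M$, equation~\eqref{PRC} has a solution if and only if $w_1w_2w_3>0$ or exactly two of the $w_i$ vanish.
\end{proposition}

\begin{proof}
The intermediate subalgebras are $\fk_i=\fh\oplus\fm_i$. If $a_i=\frac12$, then $\fk_i$ carries no critical point, and $w_i>0$. Otherwise, it carries one, of level $(1-2a_i)/(2z_i)$. The base is an isotropy irreducible symmetric space, whose only critical point has level $(d_j+d_k)/(2d_jz_j+2d_kz_k)$. So if $w_1w_2w_3\ne0$, then $T$ is regular at infinity, and the descending chains of length $2$ correspond to the negative $w_i$. Theorem~\ref{thm_count} gives a solution when their number is even.

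Conversely, let $T$ be the Ricci tensor of $g=\sum x_i\pi_{\fm_i}$, and put $\Delta_i=x_i^2-(x_j-x_k)^2$. By~\eqref{ric}, $z_i=\frac12-a_i+a_i\Delta_i/(2x_jx_k)$, and therefore
\begin{align*}
w_i=\Delta_i\,\frac{a_i(d_j+d_k)x_i+(1-2a_i)[123](x_j+x_k)}{2x_1x_2x_3}.
\end{align*}
Thus $w_i$ has the sign of $\Delta_i$. The product $\Delta_1\Delta_2\Delta_3$ is the square of $\prod_i(x_j+x_k-x_i)$. It vanishes only when $x_i=x_j+x_k$ for some $i$, and then $w_j=w_k=0<w_i$. Finally, the linear equations $w_j=w_k=0$ are independent and so determine $T$ up to scaling. If they have a positive solution, every metric with $x_i=x_j+x_k$ realises it.
\end{proof}

The existence of solutions for $w_1w_2w_3>0$ can also be deduced from~\cite{P20,PZ2}. The converse confirms, for $SU(3)/T^2$, the optimality suggested by the computer experiment in~\cite{PZ2}.

Our last application concerns spaces with arbitrarily many summands.

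\begin{proposition}
Let $M=SU(n)/T^{n-1}$ with $n\ge3$, and let $\fv$ be an isotropy summand. For every $T_0\in\mathcal M$ and all large $s$, equation~\eqref{PRC} is solvable with $T=T_0+s\pi_\fv$. For some $T$, it has at least $(n-2)!$ pairwise non-proportional solutions of index $n-2$.
\end{proposition}

\begin{proof}
The subalgebras containing $\fh$ correspond to the partitions of $\{1,\ldots,n\}$. We may assume $\fv$ corresponds to the pair $\{1,2\}$. Then $\mathcal X$ consists of the partitions that separate $1$ from $2$, other than the partition $\hat0$ into singletons. Removing from a geometric lattice all the elements above or equal to an atom leaves a geometric semilattice, and such semilattices are shellable~\cite{WW}. Hence $\tilde H^*(\mathcal X)$ is concentrated in the top degree $n-3$.

By Hall's formula for the Euler characteristic~\cite[Section~9]{Bj}, the dimension of this cohomology is $|\sum\mu(\hat0,\varpi)|$, where $\mu$ is the M\"obius function and $\varpi$ runs over $\mathcal X\cup\{\hat0\}$. The number $\mu(\hat0,\varpi)$ is the sum of the signs of the permutations with cycle partition $\varpi$. Build a permutation with $1$ and $2$ in different cycles by inserting $k=3,\ldots,n$ in turn. Each $k$ either forms a new cycle, which keeps the sign, or follows one of the $k-1$ earlier elements, which reverses it. So the sum is $\prod_{k=3}^n(2-k)=\pm(n-2)!$.

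Theorem~\ref{thm_complex} gives the first assertion. For the second, use Theorem~\ref{thm_count} and Baire's theorem to choose $T_0$ so that $T_0+s\pi_\fv$ is regular for every integer $s\ge1$. Then apply Theorem~\ref{thm_complex} with $s$ a large integer.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} M.F. Atiyah, R. Bott, The Yang--Mills equations over Riemann surfaces, Philos. Trans. Roy. Soc. London Ser. A 308 (1983) 523--615.

\bibitem{Ba} A. Bahri, Critical points at infinity in some variational problems, Longman, Harlow, 1989.

\bibitem{Be} A.L. Besse, Einstein manifolds, Springer, Berlin, 1987.

\bibitem{Bj} A. Bj\"orner, Topological methods, in: Handbook of combinatorics, Elsevier, Amsterdam, 1995, 1819--1872.

\bibitem{BCR} J. Bochnak, M. Coste, M.-F. Roy, Real algebraic geometry, Springer, Berlin, 1998.

\bibitem{B04} C. B\"ohm, Homogeneous Einstein metrics and simplicial complexes, J. Differential Geom. 67 (2004) 79--165.

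\bibitem{BWZ} C. B\"ohm, M. Wang, W. Ziller, A variational approach for compact homogeneous Einstein manifolds, Geom. Funct. Anal. 14 (2004) 681--733.

\bibitem{BP} T. Buttsworth, A. Pulemotov, The prescribed Ricci curvature problem for homogeneous metrics, arXiv:1911.08214.

\bibitem{BPRZ} T. Buttsworth, A. Pulemotov, Y.A. Rubinstein, W. Ziller, On the Ricci iteration for homogeneous metrics on spheres and projective spaces, arXiv:1811.01724.

\bibitem{D85} D. DeTurck, Prescribing positive Ricci curvature on compact manifolds, Rend. Sem. Mat. Univ. Politec. Torino 43 (1985) 357--369.

\bibitem{GP} M. Gould, A. Pulemotov, The prescribed Ricci curvature problem on homogeneous spaces with intermediate subgroups, arXiv:1710.03024.

\bibitem{H84} R.S. Hamilton, The Ricci curvature equation, in: Seminar on nonlinear partial differential equations, Springer, New York, 1984, 47--72.

\bibitem{Ha} R. Hartshorne, Local cohomology, Lecture Notes in Math. 41, Springer, Berlin, 1967.

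\bibitem{LW} J. Lauret, C.E. Will, Prescribing Ricci curvature on homogeneous spaces, arXiv:2010.03643.

\bibitem{P16} A. Pulemotov, Metrics with prescribed Ricci curvature on homogeneous spaces, J. Geom. Phys. 106 (2016) 275--283.

\bibitem{P20} A. Pulemotov, Maxima of curvature functionals and the prescribed Ricci curvature problem on homogeneous spaces, J. Geom. Anal. 30 (2020) 987--1010.

\bibitem{PZ1} A. Pulemotov, W. Ziller, On the variational properties of the prescribed Ricci curvature functional, arXiv:2110.14129.

\bibitem{PZ2} A. Pulemotov, W. Ziller, Palais--Smale sequences for the prescribed Ricci curvature functional, Calc. Var. Partial Differential Equations 63 (2024), article 163.

\bibitem{Sp} E.H. Spanier, Algebraic topology, McGraw-Hill, New York, 1966.

\bibitem{WW} M.L. Wachs, J.W. Walker, On geometric semilattices, Order 2 (1986) 367--385.

\end{thebibliography}

\end{document}
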